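\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\len}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\SP}{\mathit{SP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sZ}{\mathsf{Z}}

\title{The Approximability of the $k$-Watchman Route\\ in a Simple Polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em $k$-watchman route\/} consists of $k$ closed tours that jointly see a polygon. It is measured either by its longest tour (minmax) or by its total length (minsum). For two watchmen in a simple polygon, the best known approximation factors for the minmax measure are $3+\pi/2$ without given starting points and $2+\pi/2$ with them. We give a $(1+\eps)$-approximation algorithm for any number $k$ of watchmen, for both measures, with or without starting points. It runs in $2^{O(k/\sqrt{\eps})}n^{O(k)}$ time, where $n$ is the number of vertices. We also prove that, for every fixed $k\geq2$, approximating either measure within a factor $1+n^{-12}$ is NP-hard. Thus the problems have efficient polynomial time approximation schemes but, unless $\mathrm{P}=\mathrm{NP}$, no fully polynomial ones. In particular, the minsum two-watchman route problem, whose complexity was open, is NP-hard.
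\end{abstract}

\section{Introduction}\label{sec:intro}

The watchman route problem of Chin and Ntafos~\cite{CN} asks for a shortest closed tour from which every point of a polygon is visible. The tour is {\em fixed\/} if it has to contain a given starting point and {\em floating\/} otherwise. In a simple polygon, a single watchman route can be computed exactly in polynomial time~\cite{DELM,Tan}.

With several watchmen the problem is harder. Mitchell and Wynters~\cite{MW} show that the minmax problem is weakly NP-hard for two watchmen. Nilsson and Packer~\cite{NP} approximate the floating minmax two-watchman route within a factor $5.969$ in $O(n^8)$ time, and the fixed one within $6.922$ in $O(n^2)$ time. Br\"otzner, Nilsson, and Schmidt~\cite{BNS} lower these factors to $3+\pi/2\approx4.571$ and $2+\pi/2\approx3.571$, in $O(n^8)$ and $O(n^6)$ time. Doubling a minmax factor gives a minsum factor. Nilsson and Packer leave two questions open: the complexity of the minsum two-watchman route, and the existence of a constant factor approximation for three or more watchmen. Their method depends on the fact that two tours seeing the boundary also see the interior, which fails for three tours.

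If all the watchmen start at the {\em same\/} boundary point, Mitchell and Nguyen~\cite{MN} give a fully polynomial time approximation scheme (FPTAS) for every fixed $k$. The union of the tours is then connected, so it is enough to visit the essential cuts of the polygon. At the other extreme, a route of length zero is a set of $k$ point guards. Such a set can be found in $n^{O(k)}$ time by algebraic methods~\cite{EH}, and it may need irrational coordinates~\cite{AAM}. Bonnet and Miltzow~\cite{BM} rule out $f(k)n^{o(k/\log k)}$ time under the Exponential Time Hypothesis. Any approximation algorithm for the floating problem decides whether the optimum is zero, so it inherits this lower bound.

\paragraph*{Our Results.}
We give a $(1+\eps)$-approximation of the minmax and the minsum $k$-watchman route in $2^{O(k/\sqrt\eps)}n^{O(k)}$ time, for floating tours (Theorem~\ref{thm:ptas}) and for arbitrary given starting points (Theorem~\ref{thm:fixed}). We then show that for every fixed $k\geq2$ none of these problems has an FPTAS unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:hard}). This answers both questions of Nilsson and Packer.

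The algorithm rests on a locality property. After a tour is enlarged slightly, whatever it sees near a given vertex of the polygon is seen from nine consecutive pieces of it, and each piece has a short description. We use several earlier ideas. Rounding a relatively convex tour outwards on a grid overlaid with a triangulation is taken from Huynh {\em et al}.~\cite{HMNP}, and a dynamic program over $k$ partial tours with rounded lengths is used in~\cite{MN}. Our templates are an explicit form of Bronshtein's net for convex sets~\cite{Bro}. We locate the tours with the algebraic tools that Efrat and Har-Peled, following Sharir, apply to point guards~\cite{EH}. Niches that tie two guards together are common in art gallery reductions; see, e.g.,~\cite{BM}.

Sections~\ref{sec:prelim}--\ref{sec:fences} contain the definitions and the locality property. Section~\ref{sec:algorithm} presents and analyzes the algorithm, and Section~\ref{sec:fixed} adapts it to given starting points. The hardness proof is in Section~\ref{sec:hard}, and Section~\ref{sec:conc} lists what remains open.

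\section{Preliminaries}\label{sec:prelim}

Let $P$ be a closed simple polygon with boundary $\partial P$ and rational vertices $v_1,\dots,v_n$ in counterclockwise order. Running times omit a factor polynomial in the bit length of the input. Two points {\em see\/} each other if the segment between them lies in $P$. We write $V(X)$ for the set of points that see some point of $X$; it is closed if $X$ is compact. We fix a triangulation of $P$ and let $P_j$ be the union of the triangles incident to $v_j$. Then $P_j\subseteq V(v_j)$, and the sets $P_j$ cover $P$.

A {\em tour\/} $T$ is a closed polygonal curve in $P$, possibly a single point, and $\len{T}$ is its length. Tours $T_1,\dots,T_k$ form a {\em $k$-watchman route\/} if $\bigcup_iV(T_i)=P$. We assume $k\leq n$. The measure is either $\max_i\len{T_i}$ or $\sum_i\len{T_i}$, and $\OPT$ is its infimum. If $\OPT=0$, then by compactness some $k$ points see $P$.

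Let $\SP(p,q)$ be the shortest path in $P$ from $p$ to $q$, and let $d(p,q)$ be its length. A set is {\em relatively convex\/} if it contains the shortest path between any two of its points. The {\em relative convex hull\/} of a set is its smallest relatively convex superset. We use the following standard facts~\cite{GHLST,Tou}.
\begin{description}
\item[(F1)] $\SP(p,q)$ turns only at vertices of $P$, and it lies in the convex hull of any path in $P$ from $p$ to $q$. Its sequence of turning vertices is determined by the orientations of the triples among $p,q,v_1,\dots,v_n$.
\item[(F2)] The components of $P\setminus V(x)$, called the {\em pockets\/} of $x$, are relatively convex. Two points lie in the same pocket if and only if their shortest paths from $x$ both turn, and do so first at the same vertex.
\item[(F3)] The relative convex hull $K$ of a simple polygon $K_0\subseteq P$ is a simple polygon whose reflex vertices are vertices of $P$. Its boundary arises from $\partial K_0$ by replacing non-overlapping subpaths with shortest paths.
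\end{description}

\begin{lemma}\label{lem:hull}
If $X\subseteq P$ is connected and $Y$ lies in the relative convex hull of $X$, then $V(Y)\subseteq V(X)$.
\end{lemma}
\begin{proof}
If $x\notin V(X)$, then $X$ lies in one pocket of $x$. By (F2), so does $Y$.
\end{proof}

Put $u(\phi)=(\cos\phi,\sin\phi)$. By Cauchy's formula, a compact convex set $D$ has perimeter
\begin{equation}\label{eq:cauchy}
\per(D)=\int_{-\pi}^{\pi}\max_{p\in D}\ip{p}{u(\phi)}\,d\phi .
\end{equation}
A closed curve is at least as long as the perimeter of its convex hull.

\section{Templates and Blocks}\label{sec:templates}

We first define the paths from which the algorithm builds its tours. Fix an integer $M\geq2$, later chosen to be $\Theta(1/\sqrt\eps)$, and let $N=kn^2M^3$. All constants hidden in $O(\cdot)$ are absolute. For a point $q$ and $\delta>0$, the {\em grid\/} $(q,\delta)$ consists of the points $q+\delta(a,b)$ with integers $|a|,|b|\leq N$, and the horizontal and vertical lines through them.

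Let $w_1,\dots,w_{4M}$ be the vectors $(a/M,b/M)$ with integers $|a|+|b|=M$, in counterclockwise order. They are equally spaced along the four sides of a square, and consecutive ones make an angle of at most $2/M$.

\begin{definition}
A {\em code\/} is a cyclic sequence of integers $H_1,\dots,H_{4M}$ with $|H_j|\leq2M^2$ whose differences $\eta_j=H_{j+1}-H_j$ satisfy $|\eta_j|\leq4M$ and, along each side of the square, $\eta_{j+1}\geq\eta_j-1$. A {\em template\/} of the grid $(q,\delta)$ is a convex polygon
\[
\{p:\ip{p-o}{w_j}\leq gH_j\text{ for all }j\},
\]
where $H$ is a code, $o$ is a grid point, and $g\in\{\delta,2\delta,\dots,N\delta\}$.
\end{definition}

Along each side, $\eta_j+j$ is a nondecreasing integer sequence in a range of size $O(M)$. Hence there are $2^{O(M)}$ codes, and they are easily enumerated.

\begin{lemma}\label{lem:template}
Every convex polygon $D$ within distance $N\delta$ of $q$ is contained in a template $Z$ with $\per(Z)\leq\per(D)+O(\per(D)/M^2+\delta)$.
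\end{lemma}
\begin{proof}
Let $\ell$ be the diameter of $D$, let $g=\delta\lceil\ell/(\delta M^2)\rceil\leq N\delta$, and let $o$ be a grid point within distance $\delta$ of $D$. All points of $D$ are within $\ell+\delta\leq2M^2g$ of $o$. Put $h_j=\max_{p\in D}\ip{p-o}{w_j}$ and $H_j=\lceil h_j/g\rceil$. We have $|h_j|\leq2M^2g$ and $|h_{j+1}-h_j|\leq2\sqrt2Mg$, and along a side $h_{j-1}+h_{j+1}\geq2h_j$. So $H$ is a code, and the resulting template $Z$ contains $D$.

The polygon $Z_0=\{p:\ip{p-o}{w_j}\leq h_j\text{ for all }j\}$ is circumscribed about $D$. Between two consecutive points of tangency it turns by at most $2/M$, so $\per(Z_0)\leq\per(D)/\cos(1/M)$. Every unit vector is a nonnegative combination of two consecutive vectors $w_j$ with coefficient sum at most $\sqrt2$, and the two corresponding lines of $Z_0$ meet in a point of $Z_0$. Hence the integrand in~(\ref{eq:cauchy}) for $Z$ exceeds that for $Z_0$ by at most $\sqrt2g$. Since $g\leq\ell/M^2+\delta$, the bound follows.
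\end{proof}

The {\em candidate points\/} of a grid are the vertices of $P$, the grid points, the vertices of all templates, and the crossings of grid lines with the lines through the edges of the triangulation. Each of them is an affine function of $(q,\delta)$ with rational coefficients.

\begin{definition}
A {\em block\/} is a nonempty sequence of candidate points in $P$ that consists of at most six arbitrary points, then a possibly empty run of consecutive vertices of one template, and then at most six arbitrary points. We identify it with the path that joins its consecutive points by shortest paths. The {\em cost\/} of a polygonal path is the sum of $\lceil\len{e}/\delta\rceil$ over its edges $e$.
\end{definition}

A grid has $2^{O(M)}n^{O(1)}$ candidate points and blocks.

\section{Fences and Caps}\label{sec:fences}

Let $K\subseteq P$ be a relatively convex simple polygon, and let $p\in\partial K$ be a point other than a reflex vertex of $K$. A {\em normal segment\/} with {\em foot\/} $p$ is a segment $[p,x]\subseteq P$ that makes an angle of at least $\pi/2$ with every direction pointing from $p$ into $K$.

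\begin{lemma}\label{lem:normal}
A normal segment meets $K$ only in its foot. Normal segments with different feet are disjoint.
\end{lemma}
\begin{proof}
If a normal segment with foot $p$ contained another point $p'$ of $K$, then $[p,p']\subseteq K$, contrary to the definition. Suppose that normal segments with feet $p\neq p'$ meet in $x$. The path $\SP(p,p')$ lies in $K$ and, by (F1), in the triangle $pxp'$. This triangle has an angle smaller than $\pi/2$ at $p$ or at $p'$, which again contradicts the definition.
\end{proof}

The next lemma is the locality property.

\begin{lemma}\label{lem:local}
Let $T$ be a tour with $\len T\leq N\delta$, and let $q\in T$. There are a tour $\Gamma$, divided into consecutive {\em pieces\/} $\Gamma_1,\dots,\Gamma_r$ (indices modulo $r$), and integers $t_1\leq\dots\leq t_n\leq t_1+r$ with the following properties.
\begin{enumerate}
\item[(a)] $\Gamma$ is within distance $N\delta$ of $q$, and $\len\Gamma\leq\len T+O(\len T/M^2+n\delta)$.
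\item[(b)] Each piece consists of a segment, a subpath of the boundary of a template of $(q,\delta)$, and another segment. Any of these parts may be missing.
\item[(c)] Every point of $V(v_j)\cap V(T)$, apart from those on finitely many lines, sees $\Gamma_{t_j}\cup\dots\cup\Gamma_{t_j+8}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We enclose $T$ in a relatively convex polygon, cut its boundary into chains, and push each chain out towards a template.

\paragraph*{The hull.}
View $T$ as a connected plane graph, and let $O$ be the walk around its outer face. An edge used twice by $O$ is a bridge, so $T$ also uses it at least twice. Hence $\len O\leq\len T$. Fill in the bounded faces, which lie in $P$, and take a thin polygonal neighborhood relative to $P$. This gives a simple polygon $K_0\supseteq T$ with $\len{\partial K_0}\leq\len O+\delta$. Let $K$ be its relative convex hull. By (F1) and (F3), $\len{\partial K}\leq\len T+\delta$, and $K$ is within distance $N\delta/2+\delta$ of $q$.

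\paragraph*{The fences.}
Choose two perpendicular {\em axes}, neither parallel to a line through two of the vertices of $K$ and $P$. Walk counterclockwise along $\partial K$ and place {\em marks}, each with a {\em fence\/} that joins it to $\partial P$.
\begin{itemize}
\item Each vertex of $K$ on $\partial P$ gets a mark. Its fence is {\em trivial\/}: it is the vertex itself.
\item Every other vertex of $K$ is convex, and the outer normal turns left there. Each time the normal passes one of the four axis directions, we place a mark. Its fence is the normal segment in that direction, up to the first point of $\partial P$.
\end{itemize}
Two marks at the same vertex are ordered by their directions. If two consecutive marks both have nontrivial fences, the second direction is the first one turned left by $\pi/2$. No nontrivial fence ends at a vertex of $P$.

The polygon $K$ meets each edge of $P$ in a connected set, so at most $2n$ of its vertices lie on $\partial P$. It has at most $n$ reflex vertices, so its left turns add up to at most $(n+2)\pi$. Hence there are $O(n)$ marks, and there are at least two. They cut $\partial K$ into {\em chains}. Each chain is a single point, or is convex and strictly monotone along both axes.

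\paragraph*{The caps.}
Let $C$ be a chain from $a$ to $b$ with at least two edges, and let $D_0$ be its convex hull. Let $\Delta\supseteq C$ be the right triangle with hypotenuse $[a,b]$ and legs parallel to the axes. For a convex polygon $D$ with $D_0\subseteq D\subseteq\Delta$, we call $D\setminus D_0$ a {\em cap\/} on $C$.

Suppose that the cap lies in $P$. Let $x$ be a point of it, and let $p$ be the point of $D_0$ nearest to $x$ in the plane. Then $p\in C$, and $[p,x]\setminus\{p\}$ lies in the cap. Also $p\neq a$, since every direction from $a$ into $\Delta$ makes an acute angle with the first edge of $C$; likewise $p\neq b$. So $[p,x]$ is a normal segment of $K$ whose foot is interior to $C$. By Lemma~\ref{lem:normal}, a cap in $P$ is disjoint from $K$, from all fences, and from any cap in $P$ on another chain.

Let $Z\supseteq D_0$ be the template given by Lemma~\ref{lem:template}. For each edge $e$ of $C$, let $h_e\supseteq D_0$ be the halfplane bounded by the line through $e$. Set
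\[
D=Z\cap\Delta\cap\bigcap_eh_e ,
\]
so that initially $D=D_0$. Treat the edges one at a time. Translate $h_e$ outwards, updating $D$, until the segment $\partial h_e\cap D$ contains a point of $\partial P$; we call one such point a {\em contact}. If the segment vanishes before this happens, discard $h_e$. The points added to $D$ are swept by this segment, so the cap stays in $P$. A contact remains on $\partial D$, because later steps only enlarge $D$ and do not move $h_e$.

Replace $C$ by $C'=\partial D\setminus\,]a,b[$. Then
\[
\len{C'}-\len C=\per(D)-\per(D_0)\leq\per(Z)-\per(D_0)=O(\len C/M^2+\delta).
\]
Each contact that is not yet marked gets a mark with a trivial fence. An edge of $C'$ that is not on $\partial Z$ either contains a contact, or lies on a leg of $\Delta$ and so contains $a$ or $b$. In both cases it contains a mark.

Doing this for all chains with at least two edges turns $\partial K$ into a simple closed curve $\Gamma$, which bounds the union $K'$ of $K$ and the caps. The pieces of $\Gamma$ are its parts between consecutive marks, and they satisfy (b). The length bound in (a) follows by summing over the $O(n)$ chains. All triangles $\Delta$ are within distance $\sqrt2(N\delta/2+\delta)\leq N\delta$ of $q$, which completes (a).

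\paragraph*{Visibility.}
The fences meet $K'$ and each other only in marks. So they reach $\partial P$ in the cyclic order of the marks, and they cut the region between $\Gamma$ and $\partial P$ into {\em sectors}. Sector $t$ is bounded by $\Gamma_t$, the fences at its two ends, and an arc of $\partial P$. Choose $t_1\leq\dots\leq t_n\leq t_1+r$ so that $v_j$ is on the arc of sector $t_j+4$.

Let $x$ see both $v_j$ and a point $y\in T$. Assume that $x$ is not collinear with a nontrivial fence or with an edge of $P$. Walk straight from $v_j$ to $x$ and then straight to $y$, and stop at the first point $y'$ on $\Gamma$. This point exists because $y\in K'$ and $v_j$ is not interior to $K'$. The point $x$ sees $y'$.

Before it stops, the walk changes sector only by crossing a nontrivial fence. A segment crosses no fence twice, so it moves through the sectors in one cyclic sense. If it crossed three fences, they would be consecutive and nontrivial, with directions $u(\phi)$, $u(\phi+\pi/2)$, and $u(\phi+\pi)$. To cross the first and the third in the same cyclic sense, its direction would need inner products of the same nonzero sign with $u(\phi+\pi/2)$ and with $-u(\phi+\pi/2)$. This is impossible. Hence each of the two segments of the walk changes the sector index by at most two, and $y'\in\Gamma_{t_j}\cup\dots\cup\Gamma_{t_j+8}$. This proves (c).
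\end{proof}

\begin{definition}
A {\em schedule\/} is a cyclic sequence of blocks $\beta_1,\dots,\beta_m$ of one grid, together with integers $t_1\leq\dots\leq t_n\leq t_1+m$. Its $j$th {\em window\/} is the sequence $\beta_{t_j},\dots,\beta_{t_j+8}$. Its tour joins the blocks cyclically by shortest paths, and its cost is the cost of that tour. We call $k$ schedules {\em valid\/} if, for every $j$, the blocks in their $j$th windows together see $P_j$.
\end{definition}

The tours of valid schedules form a $k$-watchman route, and a tour of cost $c$ has length at most $\delta c$. The next lemma is an approximate converse.

\begin{lemma}\label{lem:schedule}
Let $(T_1,\dots,T_k)$ be a $k$-watchman route whose longest tour has length $L>0$. Let $q_i\in T_i$ and $\delta=L/N$. Then there are valid schedules on the grids $(q_i,\delta)$ whose costs $c_i$ satisfy
\begin{equation}\label{eq:cost}
\delta c_i\leq\len{T_i}+O\big((\len{T_i}+L/k)/M^2\big).
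\end{equation}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:local} to $T_i$. Keep only the at most $9n$ pieces that occur in (c), and shortcut the others.

All vertices of a piece are template vertices, except possibly the first two and the last two. Such an exceptional point $p$ lies in a cell formed by intersecting a grid square with a triangle of the triangulation. The cell is convex, lies in $P$, and has diameter at most $\sqrt2\delta$, and its corners are candidate points. Replace $p$ by three corners whose convex hull contains $p$. The piece becomes a block whose relative convex hull contains the piece. By Lemma~\ref{lem:hull}, the block sees everything that the piece sees.

Every point of $P_j$ is seen by some $T_i$. By (c), the $j$th windows therefore see a dense subset of $P_j$. They see a closed set, so they see all of $P_j$.

The replacements add $O(n\delta)$ to the length. The tour consists of $O(nM)$ shortest paths with $O(n)$ edges each, so rounding up adds $O(n^2M\delta)=O(L/(kM^2))$. Together with (a), this gives~(\ref{eq:cost}).
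\end{proof}

\section{The Algorithm}\label{sec:algorithm}

The algorithm is shown in Figure~\ref{fig:alg}. It has two ingredients: a dynamic program that finds valid schedules on given grids, and a way to try all essentially different values of the unknown vector $\theta=(q_1,\dots,q_k,\delta)\in\mathbb R^{2k+1}$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\textwidth}\small
{\bf Algorithm} {\it $k$-Watchman-Route}\\
{\bf Input:} A simple polygon $P$, an integer $k$, and $0<\eps\leq1$\\
{\bf Output:} A $k$-watchman route of measure at most $(1+\eps)\OPT$
\begin{enumerate}
\item Let $M=\lceil\gamma/\sqrt\eps\,\rceil$, where $\gamma$ is a large absolute constant. List the realizable sign conditions of the family $\mathcal F$ of Section~\ref{sec:place} that have $\delta>0$, each with a sample point.
\item If the points $q_1,\dots,q_k$ of some sample see $P$, return them.
\item For each listed condition $\sigma$, compute the infimum $\delta_\sigma$ of $\delta$ over its realizations. If $\delta_\sigma>0$, choose a realization with $\delta\leq(1+\eps/4)\delta_\sigma$ and run the dynamic program of Section~\ref{sec:dp} on it.
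\item Among all valid schedules found, return the tours of those that minimize $\delta\max_ic_i$ (minmax) or $\delta\sum_ic_i$ (minsum).
\end{enumerate}
\end{minipage}}
\caption{The $k$-Watchman-Route algorithm.}\label{fig:alg}
\end{figure}

\subsection{Computing the Schedules}\label{sec:dp}

Let $\theta$ be given. We find all vectors $(c_1,\dots,c_k)\in\{0,\dots,2N\}^k$ that are the costs of valid schedules, with one witness for each.

A {\em state\/} consists of an index $j\in\{1,\dots,n+1\}$ and, for each watchman, a window of nine blocks, a cost of at most $2N$, and a flag. For every choice of $k$ initial windows, we search from the state that has these windows, $j=1$, zero costs, and cleared flags. There are two kinds of moves.
\begin{description}
\item[Shift.] One watchman drops the first block of its window, appends a block $\beta$, and sets its flag. Its cost grows by the cost of $\beta$ and of the shortest path from the end of the preceding block to the start of $\beta$.
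\item[Advance.] If $j\leq n$ and the blocks in the $k$ windows together see $P_j$, the index $j$ grows by one.
\end{description}
A state is {\em accepting\/} if $j=n+1$, all flags are set, and the windows are the initial ones.

Valid schedules with costs at most $2N$ give an accepting run: shift each window from position $t_1$ through $t_2,\dots,t_n$ to $t_1+m$, and advance whenever all watchmen are at their positions $t_j$. Conversely, suppose that a watchman appends $m\geq1$ blocks in an accepting run. Its last window equals its first, so the sequence of all its blocks has period $m$. The appended blocks thus form a schedule that contains all its windows and has the accumulated cost. These $k$ schedules are valid by the rule for advancing.

\subsection{Placing the Grids}\label{sec:place}

Let $S$ be the list of the candidate points of all $k$ grids, regarded as affine functions of $\theta$. Let $\mathcal F$ consist of the following polynomials in $\theta$:
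\begin{enumerate}
\item[(i)] $\delta$, and the orientation determinant of every triple in $S$;
\item[(ii)] all minors of the three-column matrix whose rows are the coefficients of the affine forms $x\mapsto\det(p'-p,\,x-p)$, for $p,p'\in S$;
\item[(iii)] $|p-p'|^2-(l\delta)^2$, for $p,p'\in S$ and $l=0,\dots,2N$.
\end{enumerate}
These are $2^{O(M)}n^{O(1)}$ polynomials of constant degree. A {\em sign condition\/} assigns one of $-,0,+$ to each of them.

\begin{lemma}\label{lem:signs}
For $\delta>0$, the sign condition of $\theta$ determines the states and moves of the dynamic program, and also whether $q_1,\dots,q_k$ see $P$.
\end{lemma}
\begin{proof}
The signs in (i) determine which candidate points lie in $P$ and, by (F1), the shortest paths between them. The signs in (iii) then determine all costs up to $2N$.

Now let $x$ range over the plane, and consider the vector of signs of the forms in (ii) at $x$. The set of vectors that occur depends only on the signs of the minors; this is the standard fact that the chirotope of a line arrangement determines its faces~\cite{OM}. Each such vector determines whether $x\in P_j$, and the first turn of $\SP(x,p)$ for every $p\in S\cap P$. By (F2), $x$ fails to see a block exactly when all points of the block lie in one pocket of $x$, and this can be read off from the first turns. So the outcome of every visibility test is determined. The points $q_i$ are themselves one-point blocks, which gives the last claim.
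\end{proof}

The proof also shows how to carry out a visibility test: check one point in each face of the arrangement of the lines spanned by $S$.

We use the following results of real algebraic geometry~\cite[Chapters~13 and~14]{BPR}. Given $s\geq2$ rational polynomials of constant degree in $\nu$ variables, one can list all realizable sign conditions, each with a real algebraic sample point. One can also compute the projection onto a coordinate axis of the set that realizes a given sign condition. Both tasks take $s^{O(\nu)}$ time, up to a factor polynomial in the bit length, and the algebraic numbers produced have degree $2^{O(\nu)}$. This implements Steps~1--3. In Step~3 we add a constraint $\delta\leq\lambda$, with a rational $\lambda\in\,]\delta_\sigma,(1+\eps/4)\delta_\sigma]$, before taking the sample.

\subsection{Analysis of the Algorithm}

Whatever the algorithm returns is a $k$-watchman route. If $\OPT=0$, some points $q_1,\dots,q_k$ see $P$. By Lemma~\ref{lem:signs}, so do the points of the sample for the sign condition of $(q_1,\dots,q_k,1)$, and Step~2 returns an optimal solution.

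Suppose that $\OPT>0$, and take a route of measure at most $(1+\eps/4)\OPT$. Lemma~\ref{lem:schedule} gives a vector $\theta^*$, with last coordinate $\delta^*=L/N$, and valid schedules with costs $c_i$. If $\gamma$ is large enough, then by~(\ref{eq:cost}) we have $c_i\leq2N$, and the measure of $(\delta^*c_1,\dots,\delta^*c_k)$ is at most $(1+\eps/4)^2\OPT$. Let $\sigma$ be the sign condition of $\theta^*$. By Lemma~\ref{lem:signs}, the dynamic program finds the cost vector $(c_1,\dots,c_k)$ at every realization of $\sigma$. This implies $\delta_\sigma>0$, since otherwise there would be arbitrarily short routes. Step~3 therefore runs with some $\delta\leq(1+\eps/4)\delta^*$, and the output has measure at most $(1+\eps/4)^3\OPT\leq(1+\eps)\OPT$.

The numbers of sign conditions, initial windows, states, and moves are all $2^{O(kM)}n^{O(k)}$, and so is the time for each algebraic computation. We have proved the following.

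\begin{theorem}\label{thm:ptas}
For $0<\eps\leq1$, the {\it $k$-Watchman-Route\/} algorithm computes a $(1+\eps)$-approximation of the floating minmax or minsum $k$-watchman route of a simple polygon in $2^{O(k/\sqrt\eps)}n^{O(k)}$ time.
\end{theorem}

\section{Computing the Fixed $k$-Watchman Route}\label{sec:fixed}

Now let tour $i$ be required to contain a given rational point $s_i\in P$. We set $q_i=s_i$, so that only $\delta$ is unknown. We use windows of eleven blocks, and watchman $i$ sets its flag only when it appends a block that has $s_i$ among its points. It remains to prove Lemma~\ref{lem:schedule} with such a block in every schedule. The difficulty is that the starting point $s$ of a tour $T$ may be interior to the hull $K$.

Use the notation from the proof of Lemma~\ref{lem:local}, and regard $T$ as an Eulerian multigraph. Removing the walk $O$ leaves all degrees even. If $s\notin O$, the remaining component that contains $s$ is therefore a closed walk that meets $O$. In either case, $\len O+2d(s,o)\leq\len T$ for some $o\in O$. If $K_0$ is taken thin enough, some $o'\in\partial K_0$ satisfies $\len{\partial K_0}+2d(s,o')\leq\len T+\delta$. By (F3), $o'$ lies on a subpath of $\partial K_0$, from $a$ to $b$ say, that is replaced by $\SP(a,b)$ in $\partial K$; possibly $a=b=o'$. The triangle inequality gives
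\begin{equation}\label{eq:fixed}
\len{\partial K}-d(a,b)+d(a,s)+d(s,b)\leq\len T+\delta .
\end{equation}

Construct $\Gamma$ as before, but split the chains also at $a$ and $b$, without adding fences, and put no caps on $\SP(a,b)$. The argument for (c) is unaffected. Cut the pieces at $a$ and $b$, and replace the part $\SP(a,b)$ of $\Gamma$ by the single piece $\SP(a,s)\cup\SP(s,b)$. By Lemma~\ref{lem:hull}, the new piece sees everything that the replaced part sees. Each old window is now accounted for by at most eleven consecutive pieces, and the length bound in (a) follows from~(\ref{eq:fixed}). In the proof of Lemma~\ref{lem:schedule} we always keep the new piece. It becomes a block with seven points: three for $a$, the grid point $s$, and three for $b$. The rest of the analysis is unchanged.

\begin{theorem}\label{thm:fixed}
Given a starting point anywhere in $P$ for each watchman, a $(1+\eps)$-approximation of the fixed minmax or minsum $k$-watchman route can be computed in $2^{O(k/\sqrt\eps)}n^{O(k)}$ time.
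\end{theorem}

\section{Hardness of Approximation}\label{sec:hard}

We reduce from vertex cover in planar graphs of maximum degree three, which is NP-hard~\cite{GJ}. Let $G$ be such a graph, larger than a suitable constant and with at least one edge, and let $\tau$ be the size of its smallest vertex cover. We first treat $k=2$.

The two tours will be tiny convex polygons far apart in a large room. A tour can slide each of its corners to the left or to the right almost for free, but it is expensive to do both. Each niche in the wall of the room can be seen by moving a corner of one tour or a corner of the other, and so it acts as a clause.

\subsection{The Clauses}

Compute a straight-line plane drawing of $G$ with all vertices at different heights~\cite{FPP}. Draw a horizontal line through each vertex and another one immediately above it. Number these {\em levels\/} $0,1,2,\dots$ from below, so that the vertices are on even levels. Subdivide each edge wherever it crosses a level. To each vertex $v$ attach a new leaf $z_v$ on the next level, to the left of the upward edges of $v$. We obtain a plane graph in which every edge joins consecutive levels. Number its {\em nodes\/} $1,\dots,m$, level by level and from left to right.

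Each leaf $z_v$ has one {\em literal\/} $\sZ$, and every other node has two literals $\sL$ and $\sR$. Each edge is a {\em clause}, namely the disjunction of one literal at each of its ends:
\begin{itemize}
\item a vertex of $G$ uses $\sL$ on the edge to its leaf and $\sR$ on its other edges;
\item a subdivision node uses $\sL$ on its downward edge and $\sR$ on its upward edge;
\item a leaf $z_v$ uses $\sZ$.
\end{itemize}
A truth assignment to the literals is {\em consistent\/} if no node has both $\sL$ and $\sR$ true.

\begin{lemma}\label{lem:sat}
The least number of true literals $\sZ$ in a consistent assignment that satisfies all clauses is $\tau$.
\end{lemma}
\begin{proof}
An edge of $G$ that goes from $v$ up to $v'$ through the nodes $x_1,\dots,x_l$ gives the clauses
\[
\sR(v)\vee\sL(x_1),\quad\sR(x_1)\vee\sL(x_2),\quad\dots,\quad\sR(x_l)\vee\sR(v').
\]
With consistency they imply $\sR(v)\vee\sR(v')$, so the vertices with $\sR$ true form a cover. For each such vertex $v$, the clause $\sL(v)\vee\sZ(z_v)$ forces $\sZ(z_v)$. Conversely, given a cover, make $\sR(v)$ and $\sZ(z_v)$ true for its vertices and $\sL(v)$ true for the others. Give the subdivision nodes of each edge the literal of its lower endpoint.
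\end{proof}

\subsection{The Halfplanes}

Let $\omega=2\arctan(1/(50m))$, $\alpha=12\omega$, and $A=m\alpha$, so that $0.4<A<0.5$. Divide $[-\pi,\pi]$ into the intervals $I_0=[-\pi,-A]$, then $I_1,\dots,I_m$ of length $2\alpha$ each, and $I_{m+1}=[A,\pi]$. Let $I_g$ have midpoint $\phi_g$ and length $2\alpha_g$. The points $p_g=u(\phi_g)/\cos\alpha_g$ are the corners of a polygon circumscribed about the unit circle. Its perimeter is $B=\sum_g2\tan\alpha_g=\Theta(1)$. Put
\[
\xi=m^{-7},\qquad\zeta=m^{-10},\qquad\mu=2\zeta\sin\alpha=\Theta(m^{-11}).
\]

Nodes on odd levels belong to watchman~1, and nodes on even levels to watchman~2. Each watchman has the $m+2$ {\em mandatory\/} halfplanes $\ip{y-p_g}{u(\phi_g)}\geq0$. In addition, each occurrence of a literal of node $g$ in a clause gives the owner of $g$ a halfplane with a {\em direction\/} $\phi$:
\[
\begin{array}{lll}
\sL:&\phi=\phi_g-\psi,&\ip{y-p_g}{u(\phi)}\geq\xi\sin\psi,\\
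\sR:&\phi=\phi_g+\psi,&\ip{y-p_g}{u(\phi)}\geq\xi\sin\psi,\\
\sZ:&\phi=\phi_g,&\ip{y-p_g}{u(\phi)}\geq\zeta.
\end{array}
\]
The offsets $\psi\in\{4\omega,5\omega,6\omega\}$ are chosen so that, at each node, the directions increase from left to right among its upward edges, and also among its downward edges. This is possible because the leaf edge is leftmost and $G$ has maximum degree three. Every angle used is an integer combination of $\omega$ and $\pi/2$ with coefficients $O(m)$, so all these data are rational and have polynomial bit length.

\begin{lemma}\label{lem:lower}
Let a closed curve $X$ meet all mandatory halfplanes of a watchman, and call a literal of that watchman true if $X$ meets one of its halfplanes. If $z$ literals $\sZ$ are true, then $\len X\geq B+z\mu$. If some node has both $\sL$ and $\sR$ true, then $\len X\geq B+m\mu$.
\end{lemma}
\begin{proof}
Let $e_g(\phi)=\max_{y\in X}\ip{y-p_g}{u(\phi_g+\phi)}$. The integral of $\ip{p_g}{u(\phi)}$ over $I_g$ is $2\tan\alpha_g$, so~(\ref{eq:cauchy}) gives
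\[
\len X\geq B+\sum_gE_g,\qquad\text{where }E_g=\int_0^{\alpha_g}\big(e_g(\phi)+e_g(-\phi)\big)\,d\phi .
\]
Evaluating at a point that attains $e_g(0)$ shows that the integrand is at least $2e_g(0)\cos\phi$, which is nonnegative. Hence $E_g\geq2e_g(0)\sin\alpha_g\geq0$, and $E_g\geq\mu$ if $\sZ$ is true at $g$.

Suppose that $\sR$ is true at $g$, with offset $\psi\in[\alpha/4,\alpha/2]$, and let $\phi\in[\alpha/2,\alpha]$. The identity $\sin\phi\;u(\psi)=\sin(\phi-\psi)\,u(0)+\sin\psi\;u(\phi)$ has nonnegative coefficients, so
\[
\xi\sin\psi\sin\phi\leq e_g(\psi)\sin\phi\leq e_g(0)\sin(\phi-\psi)+e_g(\phi)\sin\psi .
\]
Since $\sin(\phi-\psi)\leq3\sin\psi$, we obtain $e_g(\phi)\geq\xi\sin(\alpha/2)-3e_g(0)$. If $\sL$ is true as well, the same bound holds for $e_g(-\phi)$. Integrating over $[\alpha/2,\alpha]$ gives $E_g\geq\alpha\xi\sin(\alpha/2)-3\alpha e_g(0)$. As $\alpha e_g(0)\leq E_g$, it follows that $E_g\geq\xi\alpha^2/16=\Theta(m^{-9})$, which exceeds $m\mu$.
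\end{proof}

\begin{lemma}\label{lem:upper}
Take a consistent assignment with $z$ true literals $\sZ$ at the nodes of a watchman. There is a closed polygonal curve of length at most $B+z\mu+\mu/4$ whose corners are within distance $B$ of the origin and meet all halfplanes of that watchman that are mandatory or belong to true literals.
\end{lemma}
\begin{proof}
If $g$ is a node of the watchman, move $p_g$ by $\xi u(\phi_g+\pi/2)$ if $\sR$ is true, by $-\xi u(\phi_g+\pi/2)$ if $\sL$ is true, and by $\zeta u(\phi_g)$ if $\sZ$ is true. Leave all other corners in place. The resulting corners $y_g$ lie in the required halfplanes.

An edge vector $e$ of the original polygon has $|e|\geq2\alpha$ and changes by a vector $e'$ with $|e'|\leq2\xi$. Therefore
\[
|e+e'|\leq|e|+\ip{e'}{e/|e|}+|e'|^2/(2|e|)\leq|e|+\ip{e'}{e/|e|}+\xi^2/\alpha .
\]
The unit vectors of the edges entering and leaving $p_g$ differ by $2\sin\alpha_g\,u(\phi_g)$. So the linear terms add up to $\sum_g2\sin\alpha_g\ip{y_g-p_g}{u(\phi_g)}=z\mu$. The last terms add up to $(m+2)\xi^2/\alpha=O(m^{-12})$, which is less than $\mu/4$.
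\end{proof}

\subsection{The Polygon}

Let $o_1=(-1,0)$ and $o_2=(1,0)$. For a small $\rho>0$, we place the halfplanes of the two watchmen by the maps $f_1(y)=o_1+\rho y$ and $f_2(y)=o_2-\rho y$. We first describe the limit $\rho=0$, in which all bounding lines of watchman $i$ pass through $o_i$.

\paragraph*{The room.}
The {\em wedge\/} of a clause is the intersection of its two placed halfplanes. If their directions are $\chi_1$ for watchman~1 and $\chi_2$ for watchman~2, it is the set
\[
\{(x,y):x+y\tan\chi_1\geq-1\text{ and }x+y\tan\chi_2\leq1\}.
\]
It contains $[o_1,o_2]$, and its apex has height $2/(\tan\chi_2-\tan\chi_1)$. By the numbering of the nodes, the apex is above the $x$-axis if the lower end of the clause is on an odd level, and below it otherwise. In particular, all clauses that use a literal $\sZ$ have their apexes below.

Seen from $o_i$, an upper apex has polar angle $\chi_i+\pi/2$ and a lower apex has polar angle $\chi_i-\pi/2$. Order the upper clauses by level and then from left to right. By planarity and the choice of the offsets, both $\chi_1$ and $\chi_2$ increase strictly in this order. The same holds for the lower clauses. Hence the closed polygon through $(2,0)$, the upper apexes, $(-2,0)$, and the lower apexes winds once around $o_1$ and $o_2$, and it has both points strictly to the left of every edge.

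Replace each apex by a short horizontal edge that lies slightly closer to the $x$-axis and reaches slightly beyond both sides of the wedge. If these edges are small enough, the two properties just stated persist. We obtain a star-shaped polygon $Q$, the {\em room}, with $o_1$ and $o_2$ in the interior of its kernel. The {\em niche\/} of a clause is the triangle that the short edge cuts off from its wedge.

\paragraph*{The mandatory niches.}
The mandatory lines of a watchman are pairwise nonparallel, and none is horizontal. Follow those of watchman~1 upwards from $o_1$ and those of watchman~2 downwards from $o_2$. These rays contain no apex, since the only literals with a direction $\phi_g$ are the literals $\sZ$ of watchman~1, whose apexes are below. So, if the short edges are small enough, the rays leave $Q$ at distinct interior points of the other edges.

Place a new apex on each ray, slightly outside $Q$. Its {\em mandatory wedge\/} has one side on the line, pointing back through $o_i$, and the other side turned by a small angle $\beta$ into the mandatory halfplane. Its niche is the triangle that the edge of $Q$ cuts off from this wedge.

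Finally, take $\rho>0$ and translate the bounding line of each halfplane to its true position. The room and the second sides of the mandatory wedges stay in place. Let $P$ be the union of $Q$ and all niches. We choose the size of the short edges, the depth of the mandatory niches, $\beta$, and $\rho$ in this order, each sufficiently small. Then the following properties hold.
\begin{description}
\item[(P1)] The niches are pairwise disjoint and $P$ is a simple polygon.
\item[(P2)] If $|y|\leq B$ and $y$ lies in a halfplane of watchman $i$, then $f_i(y)$ lies in the kernel of $Q$ and in the wedge built from that halfplane.
\item[(P3)] A tour of length at most $3\rho B$ that meets two mandatory wedges of one watchman meets no mandatory wedge of the other.
\end{description}
For (P1), the origin lies in the kernel of $Q$ and in every clause wedge, so the clause niches lie behind different edges of $Q$ as seen from the origin. The mandatory niches are tiny triangles at distinct points of the other edges. For (P2), $o_i$ is interior to the kernel and lies strictly on the inner side of the other side of the wedge. For (P3), the mandatory wedges converge within $P$ to their lines as $\beta$ and $\rho$ tend to zero. Two lines of watchman $i$ meet only in $o_i$, and $o_i$ is on no line of the other watchman.

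When a parameter is chosen, all points and lines fixed so far are rational with polynomial bit length. Their nonzero distances and angles are thus at least $2^{-m^{O(1)}}$, and polynomially many bits suffice for that parameter. So $P$ can be constructed in polynomial time. It has $n$ vertices, where $m\leq n=O(m)$.

\begin{lemma}\label{lem:gap}
For two watchmen in $P$, the minmax and minsum optima satisfy
\begin{align*}
B+\tau\mu&\leq\OPT_{\max}/\rho\leq B+\tau\mu+\mu/4,\\
2B+\tau\mu&\leq\OPT_{\mathrm{sum}}/\rho\leq2B+\tau\mu+\mu/2.
\end{align*}
\end{lemma}
\begin{proof}
For the upper bounds, take an optimal assignment from Lemma~\ref{lem:sat}, and place the two curves of Lemma~\ref{lem:upper} by $f_1$ and $f_2$. All literals $\sZ$ belong to watchman~1, so the lengths are as claimed. By (P2), the curves lie in the kernel of $Q$, and every wedge contains one of their corners. That corner sees $Q$ and, since the wedge is convex, the whole niche.

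For the lower bounds, we may assume that both tours have length at most $3\rho B$. An apex is visible only from its wedge, so every wedge meets a tour. Some tour, say $T_1$, meets two mandatory wedges of watchman~1. By (P3), $T_2$ has to meet all mandatory wedges of watchman~2, and then, by (P3) again, $T_1$ has to meet all those of watchman~1. So Lemma~\ref{lem:lower} applies to $f_1^{-1}(T_1)$ and $f_2^{-1}(T_2)$, and both have length at least $B$. A tour that meets a clause wedge meets its own halfplane of that clause, so the resulting assignment satisfies all clauses. If it is inconsistent, one of the two curves has length at least $B+m\mu\geq B+\tau\mu$. If it is consistent, the first curve has length at least $B+\tau\mu$ by Lemma~\ref{lem:sat}.
\end{proof}

Since $\mu/B=\Theta(m^{-11})$ and $n\geq m$, a $(1+n^{-12})$-approximation of either optimum determines $\tau$.

For a fixed $k>2$, choose distinct points $o_3,\dots,o_k$ on the $x$-axis just to the left of $o_1$, in the interior of the kernel of $Q$. For small $\beta$ and $\rho$, they lie outside all wedges defined so far. Give each of them $k+1$ thin mandatory wedges along different nonhorizontal lines through it, with niches at unused places on the wall. As in (P3), a tour of length at most $3\rho B$ that meets two mandatory wedges of some $o_i$ is close to $o_i$. It then meets no mandatory wedge of another point and, if $i\geq3$, no clause wedge. By the pigeonhole principle, every $o_i$ receives a tour of its own. The additional tours can be the points $o_i$ themselves, so Lemma~\ref{lem:gap} remains valid.

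The tours in the upper bound always contain the points $f_1(p_0)$, $f_2(p_0)$, and $o_3,\dots,o_k$. The lemma therefore also holds when these are prescribed as starting points.

\begin{theorem}\label{thm:hard}
For every fixed $k\geq2$, it is NP-hard to approximate the minmax or the minsum $k$-watchman route of a simple polygon within a factor $1+n^{-12}$, both for floating tours and for given starting points. Hence these problems have no FPTAS unless $\mathrm{P}=\mathrm{NP}$.
\end{theorem}

\section{Conclusions}\label{sec:conc}

For every fixed $k\geq2$ and both measures, the $k$-watchman route problem in a simple polygon has an efficient polynomial time approximation scheme and, unless $\mathrm{P}=\mathrm{NP}$, no FPTAS. For floating tours, the exponent $O(k)$ is optimal up to a logarithmic factor under the Exponential Time Hypothesis~\cite{BM}. Theorem~\ref{thm:hard} also shows that the common starting point is essential for the FPTAS of Mitchell and Nguyen~\cite{MN}.

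Two quantitative questions remain. The constant in the exponent of $n$ is large, so for two watchmen the constant factor algorithms of~\cite{BNS,NP} are much faster than ours, and a scheme with a comparable exponent would be of interest. We also do not know whether the dependence $2^{O(1/\sqrt\eps)}$ on $\eps$ is the best possible.

{\small
\begin{thebibliography}{99}
\bibitem{AAM} M.~Abrahamsen, A.~Adamaszek, T.~Miltzow. Irrational guards are sometimes needed. In {\em Proc.\ SoCG}, 3:1--3:15, 2017.
\bibitem{BPR} S.~Basu, R.~Pollack, M.-F.~Roy. {\em Algorithms in Real Algebraic Geometry}, 2nd edition. Springer, 2006.
\bibitem{OM} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White, G.~M.~Ziegler. {\em Oriented Matroids}, 2nd edition. Cambridge University Press, 1999.
\bibitem{BM} \'E.~Bonnet, T.~Miltzow. Parameterized hardness of art gallery problems. {\em ACM Transactions on Algorithms}, 16(4), 2020.
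\bibitem{Bro} E.~M.~Bronshtein. $\eps$-entropy of convex sets and functions. {\em Siberian Mathematical Journal}, 17:393--398, 1976.
\bibitem{BNS} A.~Br\"otzner, B.~J.~Nilsson, C.~Schmidt. Improved approximation of two watchmen's routes in simple polygons. In {\em Proc.\ SWAT}, LIPIcs 370, article 11, 2026.
\bibitem{CN} W.~Chin, S.~Ntafos. Optimum watchman routes. {\em Information Processing Letters}, 28:39--44, 1988.
\bibitem{DELM} M.~Dror, A.~Efrat, A.~Lubiw, J.~S.~B.~Mitchell. Touring a sequence of polygons. In {\em Proc.\ STOC}, 473--482, 2003.
\bibitem{EH} A.~Efrat, S.~Har-Peled. Guarding galleries and terrains. {\em Information Processing Letters}, 100:238--245, 2006.
\bibitem{FPP} H.~de Fraysseix, J.~Pach, R.~Pollack. How to draw a planar graph on a grid. {\em Combinatorica}, 10:41--51, 1990.
\bibitem{GJ} M.~R.~Garey, D.~S.~Johnson. The rectilinear Steiner tree problem is NP-complete. {\em SIAM Journal on Applied Mathematics}, 32:826--834, 1977.
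\bibitem{GHLST} L.~Guibas, J.~Hershberger, D.~Leven, M.~Sharir, R.~E.~Tarjan. Linear-time algorithms for visibility and shortest path problems inside triangulated simple polygons. {\em Algorithmica}, 2:209--233, 1987.
\bibitem{HMNP} K.~C.~Huynh, J.~S.~B.~Mitchell, L.~Nguyen, V.~Polishchuk. Optimizing visibility-based search in polygonal domains. In {\em Proc.\ SWAT}, article 27, 2024.
\bibitem{MN} J.~S.~B.~Mitchell, L.~Nguyen. Approximation algorithms for anchored multiwatchman routes. {\em Computing in Geometry and Topology}, 4(1), 2025. arXiv:2408.17343.
\bibitem{MW} J.~S.~B.~Mitchell, E.~L.~Wynters. Watchman routes for multiple guards. In {\em Proc.\ CCCG}, 126--129, 1991.
\bibitem{NP} B.~J.~Nilsson, E.~Packer. Approximation algorithms for the two-watchman route in a simple polygon. {\em Algorithmica}, 86, 2024. arXiv:2309.13428.
\bibitem{Tan} X.~Tan. Fast computation of shortest watchman routes in simple polygons. {\em Information Processing Letters}, 77:27--33, 2001.
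\bibitem{Tou} G.~T.~Toussaint. Computing geodesic properties inside a simple polygon. {\em Revue d'Intelligence Artificielle}, 3(2):9--42, 1989.
\end{thebibliography}
}

\end{document}
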